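# Isospin-Breaking Vector Meson Decay Constants From Unitarity and Finite Energy Sum Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isospin-breaking decay constants of the $\rho$ and $\omega$ are determined as pole residues of the mixed vector current correlator $\Pi^{38}$. Unitarity forbids the real residues assumed in earlier sum rule analyses. It fixes both constants in terms of two-pion data, apart from a smooth remainder, which we bound, and one real number, which we obtain from a finite energy sum rule. With stated allowances for non-resonant and higher-energy isospin breaking, we find $|F^8_\rho|=2.85(13)$ MeV and $|F^3_\omega|=5.35(22)$ MeV, with phases $-78(4)^\circ$ and $104(5)^\circ$. The relative errors on the moduli are nearly three times smaller than before. The sum rule requires a direct isovector coupling of the $\omega$ that is absent from the current coupled-channel description of $\rho$–$\omega$ mixing. The same method gives $2.56(30)\times10^{-10}$ for the mixed-isospin contribution to the muon anomaly, and $2.92(25)\times10^{-10}$ when one lattice input is added.

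## I. Introduction

The light-quark electromagnetic (EM) current is the sum of an isovector part $J^3_\mu$ and an isoscalar part $J^S_\mu=J^8_\mu/\sqrt3$, where $J^a_\mu=\bar q\gamma_\mu\frac{\lambda^a}{2}q$. With

$$
i\int d^4x\,e^{iqx}\langle0|T J^a_\mu(x)J^b_\nu(0)|0\rangle=(q_\mu q_\nu-q^2g_{\mu\nu})\,\Pi^{ab}(q^2)
$$

and $\rho^{ab}={\rm Im}\,\Pi^{ab}/\pi$, the spectral function measured in $e^+e^-$ annihilation is

$$
\rho^{EM}=\rho^{33}+2\rho^{3S}+\rho^{SS}. \tag{1}
$$

The middle term exists only because isospin is broken. It must be known before these data can be compared with $\tau$ decays or with isospin-symmetric lattice QCD.

Its resonant structure is described by the vector meson decay constants. For an unstable state $V$, these are defined at the pole $s_V$ reached by continuing through the cut:

$$
\Pi^{ab}(s)=\frac{F^a_VF^b_V}{s_V-s}+\text{regular}. \tag{2}
$$

For a stable state this reduces to $\langle0|J^a_\mu|V\rangle=m_VF_V^a\epsilon_\mu$. We quote the phase of an isospin-breaking constant relative to the isospin-allowed constant of the same meson.

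Following earlier sum rule studies [2], Maltman and Wolfe [1] used finite energy sum rules (FESRs) to obtain

$$
F^8_\rho=2.4(3)\ {\rm MeV},\qquad F^3_\omega=-3.4(4)\ {\rm MeV},\qquad F^3_\phi=0.33(2)\ {\rm MeV}. \tag{3}
$$

To our knowledge, this is still the most precise determination. Its errors are those of the light quark mass ratio alone. Its spectral ansatz is a sum of Breit–Wigner peaks, which amounts to Eq. (2) with real residues.

Later work has concentrated on exclusive channels. The $\rho$–$\omega$ mixing angle has long been known to be complex [1,3], and the $\omega$ residue in the pion form factor is now measured precisely [4,5]. A coupled-channel model [6] carries this residue over to the three-pion channel [7], and its results enter current estimates of isospin breaking in the muon anomaly $a_\mu$ [8,9].

Mixing does not by itself determine the decay constants, however. Each current also couples directly to the meson of the other isospin. These direct couplings, which also appear in recent lattice analyses [12], are absorbed into normalizations when a cross section is fitted.

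Here we combine the two approaches. Section II derives the constraints of unitarity and isolates the direct couplings. Section III constructs sum rules which contain the measured interference and need no resonance ansatz. Section IV gives the input, the assumptions behind the errors, and the results. Section V discusses consequences. We do not obtain a new value of $F^3_\phi$.

## II. Unitarity Constraints and the Direct Couplings

We work to first order in isospin breaking, with one-photon-irreducible correlators. Write

$$
m^2={\rm Re}\,s_\omega=0.6126\ {\rm GeV}^2,\qquad x=s/m^2,\qquad s_1=4M_{K^+}^2=0.975\ {\rm GeV}^2 .
$$

Below $s_1$ we treat the $\pi\pi$ P wave as elastic in the isospin limit.

Let $F^3_\pi$ and $F^S_\pi$ be the pion form factors of the two currents. We make the usual assumption that $F^3_\pi$ has no zeros on the physical sheet, and set

$$
G(s)=F^S_\pi(s)/F^3_\pi(s).
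$$

Hypercharge is conserved even when isospin is broken, so $G(0)=0$. Continuation through the two-pion cut multiplies both form factors by the same factor $e^{-2i\delta_1}$, so $G$ has no two-pion cut. At the $\rho$ pole, the residue of $F^a_\pi$ is proportional to $F^a_\rho\,g_{\rho\pi\pi}$. Therefore

$$
F^8_\rho=\sqrt3\,G(s_\rho)\,F^3_\rho . \tag{4}
$$

Split the once-subtracted dispersion integral for $G$ at $s_1$. The lower part comes from the $3\pi$ and radiative channels, and consists of the $\omega$ pole and a small non-resonant term $b(s)$. Calling the upper part $r(s)$, we have

$$
G(s)=\frac{\epsilon\,s}{s_\omega-s}+b(s)+r(s). \tag{5}
$$

Since the EM form factor is $F^3_\pi(1+G)$, the residue $\epsilon$ is the mixing parameter measured in Refs. [4,5]. The function $r$ is the direct isoscalar coupling.

To bound $r$, map the plane cut along $s\ge s_1$ onto the unit disc by

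$$
z=\frac{1-\sqrt{1-s/s_1}}{1+\sqrt{1-s/s_1}} .
$$

Because $r(0)=0$, the function $g=r/z$ is analytic in the disc, and it is real for real $z$. Cauchy's formula gives

$$
(1-|z|^2)\,g(z)=\oint\frac{d\zeta}{2\pi i}\,g(\zeta)\,\frac{1-\bar z\zeta}{\zeta-z},\qquad
g(z)-g(\bar z)=\oint\frac{d\zeta}{2\pi i}\,\frac{(z-\bar z)\,g(\zeta)}{(\zeta-z)(\zeta-\bar z)} .
$$

Let $\eta$ be the mean of $|r|$ on the unit circle. The kernel of the first integral has unit modulus there, and $|\zeta-z|\ge1-|z|$. Hence

$$
|g(z)|\le\frac{\eta}{1-|z|^2},\qquad |{\rm Im}\,g(z)|\le\frac{\eta\,|{\rm Im}\,z|}{(1-|z|)^2}. \tag{6}
$$

Only the mean enters, so $r$ may be locally large, as it is at the $\phi$.

For the $\omega$, introduce

$$
\rho_\pi(s)=\frac{(1-4M_\pi^2/s)^{3/2}}{48\pi^2}|F^3_\pi(s)|^2,\qquad
\Pi_\pi(s)=\int_{4M_\pi^2}^{s_1}\frac{\rho_\pi(s')\,ds'}{s'-s}.
$$

The two-pion discontinuity of $\Pi^{3S}$ involves $F^{3*}_\pi F^S_\pi=|F_\pi^3|^2G$, and equals $2\pi i\,\rho_\pi\,G(s+i0)$. It cancels in

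$$
D(s)=\Pi^{3S}(s)-G(s)\,\Pi_\pi(s).
$$

By Eq. (4), the $\rho$ pole cancels in $D$ as well. The only nearby pole left is that of the $\omega$, which we write as $d/(s_\omega-s)$. Taking residues gives

$$
F^3_\omega F^S_\omega=\epsilon\,s_\omega\Pi_\pi(s_\omega)+d . \tag{7}
$$

The first term has the form found in the model of Ref. [6]. The constant $d$ is the direct isovector coupling.

In the limit $\Gamma_\omega\to0$, neither $G$ nor $D$ has a cut below $s_1$, so $\epsilon$ and $d$ are real. Then

$$
{\rm Im}\,(F^3_\omega F^S_\omega)=\pi\epsilon\,m^2\rho_\pi(m^2), \tag{8}
$$

whatever the direct couplings and the spectrum above $s_1$ may be. Numerically, this is about $2.4\times10^{-4}$ GeV$^2$. It exceeds the magnitude of the entire real residue fitted in Ref. [1], which is $-1.7\times10^{-4}$ GeV$^2$ in our normalization. Real residues are thus excluded.

At finite width, the corrections of order $\Gamma_\omega/\Gamma_\rho$ are all contained in $\Pi_\pi(s_\omega)$, because $D$ has no $\rho$ pole.

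## III. Sum Rules and the Choice of Weights

For a narrow $\omega$, Eqs. (5) and (7) give, below $s_1$,

$$
\rho^{3S}=\rho_\pi\left[\epsilon\,{\rm P}\frac{x}{1-x}+r\right]+\delta(s-m^2)\left[\epsilon m^2\,{\rm Re}\,\Pi_\pi(m^2)+d\right].
$$

Now $m^2\,{\rm Re}\,\Pi_\pi(m^2)=-{\rm P}\!\int ds\,\rho_\pi/(1-x)$. For any smooth weight $u(x)$, the two principal values therefore combine:

$$
\int_0^{s_1}ds\,u\,\rho^{3S}=u(1)\,d+\epsilon I[u]+\int^{s_1}ds\,u\,r\rho_\pi,\qquad
I[u]=\int^{s_1}ds\,\rho_\pi\,\frac{xu(x)-u(1)}{1-x}. \tag{9}
$$

The large cancellation between the $\rho$ and $\omega$ has been carried out analytically. A finite width replaces the last quotient by $[xu(x)-x'u(x')]/(x'-x)$, averaged over the $\omega$ line shape in $x'$. This is smooth in $x'$, so no correction enhanced by $1/\Gamma_\rho$ arises. In the sum rules, $\epsilon$ stands for ${\rm Re}\,\epsilon$.

The operator product expansion (OPE) is

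$$
\Pi^{3S}=-\rho_0\ln Q^2+\frac{C_2}{Q^2}+\frac{C_4}{Q^4}+\frac{C_6}{Q^6}+\cdots,\qquad Q^2=-s .
$$

Above a matching point $s_0$, write $\rho^{3S}=\rho_0+\rho_{DV}$, where $\rho_{DV}$ is the duality violation. For $p=p_0+p_1x+p_2x^2$, the FESR reads [14]

$$
\int_0^{s_0}ds\,p\,\rho^{3S}=\rho_0\int_0^{s_0}ds\,p+p_0C_2-\frac{p_1C_4}{m^2}+\frac{p_2C_6}{m^4}-\int_{s_0}^\infty ds\,p\,\rho_{DV}. \tag{10}
$$

Given a kernel $T(x)$, we subtract a polynomial from it, as in Ref. [13], and put $u=T-p$. Adding Eqs. (9) and (10) and the remaining parts of the integral gives

$$
\int_0^\infty ds\,T\rho^{3S}=u(1)\,d+\epsilon I[u]+O+\Delta, \tag{11}
$$

where

$$
O=\rho_0\left[\int_0^{s_0}ds\,p+\int_{s_0}^\infty ds\,T\right]+p_0C_2-\frac{p_1C_4}{m^2},
$$

$$
\Delta=\int^{s_1}ds\,u\,r\rho_\pi+\int_{s_1}^{s_0}ds\,u\,\rho^{3S}+\int_{s_0}^\infty ds\,u\,\rho_{DV}+\frac{p_2C_6}{m^4}+\Delta_{\rm low}. \tag{12}
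$$

Here $\Delta_{\rm low}$ collects the non-resonant $3\pi$, $4\pi$ and radiative terms below $s_1$. The quantities $I$ and $O$ are known, and the weights should make $\Delta$ small.

We take $s_0=4m^2=2.45$ GeV$^2$. We require $u$ to vanish at $s_0$ and at $x=5/2$, within the poorly known region above $s_1$. Four sum rules are used.

**A.** Take $T=0$ and $u=(5-2x)(4-x)/9$. Then $u(1)=1$, and Eq. (11) determines $d$. Since $xu(x)$ is stationary at $x=1$, the mixing term nearly vanishes. Thus $d$ is fixed mainly by the quark condensate term $C_4$.

**B.** Take $T=\kappa$, the $a_\mu$ kernel normalized to $\kappa(1)=1$, and let $p$ interpolate it at $x=1,\frac52,4$. Then $d$ drops out. The contribution of the middle term in Eq. (1) to $a_\mu$ is

$$
a_\mu^{MI}=N\int ds\,\kappa\,\rho^{3S},\qquad N=3.714\times10^{-6}\ {\rm GeV}^{-2}.
$$

**C.** Do the same with the kernel $\kappa_W$ of the intermediate Euclidean window [20]. The corresponding contribution is $a_W^{MI}=0.354\,N\int ds\,\kappa_W\rho^{3S}$.

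**D.** Take the combination ${\rm B}-1.352\,{\rm C}$. In it $C_6$ cancels, and the other OPE terms nearly do.

## IV. Details of the Analysis

We begin with the hadronic input. The combined two-pion fit of Ref. [5] gives

$$
{\rm Re}\,\epsilon=1.99(3)\times10^{-3},\qquad \arg\epsilon=3.8(2.2)^\circ .
$$

We have added $1^\circ$ in quadrature for the difference between the fit parameter and the exact residue. The resonance parameters are [7,16,17]

$$
\sqrt{s_\omega}=(782.70-4.36\,i)\ {\rm MeV},\qquad \sqrt{s_\rho}=[762.5(1.7)-73.2(1.1)\,i]\ {\rm MeV},\qquad |g_{\rho\gamma}|=4.9(1).
$$

Hence $|F^3_\rho|=|\sqrt{s_\rho}/g_{\rho\gamma}|=156(3)$ MeV. The leptonic width [18] gives $|F^S_\omega+F^3_\omega|=47(1)$ MeV.

For $\rho_\pi$ we use the bare KLOE cross section $\sigma$ [15] at points spaced by $h=0.06$ GeV$^2$. Table I lists

$$
f_n=\pi\rho_\pi(s_n)=\frac{s_n\sigma_n}{16\pi^2\alpha^2}\left|1+\frac{\epsilon s_n}{s_\omega-s_n}\right|^{-2}.
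$$

Final-state radiation is of higher order here and is left in.

**Table I.** Two-pion input. The last two entries lie beyond the data and are scaled from $s=0.825$ GeV$^2$ with $|s-s_\rho|^{-2}$.

| $s_n$ (GeV$^2$) | $\sigma_n$ (nb) | $f_n$ | $s_n$ (GeV$^2$) | $\sigma_n$ (nb) | $f_n$ |
|---|---|---|---|---|---|
| 0.105 | 44 | 0.0014 | 0.585 | 1291 | 0.2136 |
| 0.165 | 111 | 0.0056 | 0.645 | 743 | 0.1583 |
| 0.225 | 151 | 0.0104 | 0.705 | 434 | 0.0963 |
| 0.285 | 211 | 0.0183 | 0.765 | 250.6 | 0.0597 |
| 0.345 | 276 | 0.0289 | 0.825 | 157.4 | 0.0403 |
| 0.405 | 426 | 0.0523 | 0.885 | – | 0.0278 |
| 0.465 | 697 | 0.0978 | 0.945 | – | 0.0202 |
| 0.525 | 1065 | 0.1668 | | | |

The point $s_*=0.615$ GeV$^2$ lies midway between two nodes. The midpoint rule and sinc interpolation give

$$
\Pi_\pi(s_*+i0)=\frac h\pi\sum_n f_n\,\frac{1+i\sin[\pi(s_n-s_*)/h]}{s_n-s_*}=-0.057+0.195\,i .
$$

The discretization error is of relative order $e^{-\pi|{\rm Im}\,s_\rho|/h}=0.3\%$, and endpoint effects are below $0.001$. We assign $\pm0.005$ to each part, to cover the experimental errors and the 2.4% difference between KLOE and BaBar [5].

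The short continuation to $s_\omega$ is governed by the $\rho$ pole. Allowing $\pm10^\circ$ for the phase of $(F^3_\rho)^2$, it adds

$$
(F^3_\rho)^2\left[\frac1{s_\rho-s_\omega}-\frac1{s_\rho-s_*}\right]=-0.004(2)+0.013(2)\,i .
$$

It follows that

$$
\epsilon s_\omega\Pi_\pi(s_\omega)=[-0.88(12)+2.50(8)\,i]\times10^{-4}\ {\rm GeV}^2. \tag{13}
$$

The moments $M_k=\int^{s_1}ds\,x^k\rho_\pi$ and the kernel integrals follow from the same table. In GeV$^2$, and with a common error of 2.5%, they are

$$
M_{-1}=0.0214,\quad M_0=0.01905,\quad M_1=0.01841,\quad M_2=0.01885,
$$

$$
I[\kappa]=0.0192,\qquad I[\kappa_W]=0.0001 .
$$

They enter through

$$
I[u]=I[T]+p(1)M_0+(p_1+p_2)M_1+p_2M_2 .
$$

As a check, Table I gives two-pion contributions of $487\times10^{-10}$ to $a_\mu$ and $135.5\times10^{-10}$ to the window. The global fit of Ref. [4], which extends slightly further to 1 GeV$^2$, gives $491$ and $137.5$ in the same units after removal of the $\omega$ term.

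The OPE input is given in the Appendix. It remains to limit the unmeasured terms. The following allowances are physical assumptions and do not follow from the preceding derivation.

1. **Higher states.** Above $s_1$, averaged over narrow structures, $|2\rho^{3S}|\le0.01\,\rho^{EM}$. This is the 1% estimate of Refs. [8,9]. Outside the $\phi$ peak, the ratio $R=12\pi^2\rho^{EM}$ stays below about 1.3 for $x<5/2$ and below about 2.3 up to $s_0$ [18]. For the $\phi$ peak, the limit on $\int ds\,\rho^{3S}$ is $2.9\times10^{-5}$ GeV$^2$, which includes the value found in Ref. [1].

2. **Direct isoscalar coupling.** The same 1% limit, applied to $2|r|$, gives $\eta\le0.005$. We insert this in Eq. (6).

3. **Duality violation.** We take $\rho_{DV}$ to be a damped oscillation. Its amplitude $A$ is limited by item 1, and its wave number is $\beta\simeq4$ GeV$^{-2}$, as in the isovector channel [14]. Expanding $u$ to second order about $s_0$ limits its contribution to $A(|u'|/\beta^2+|u''|/\beta^3)$, where primes denote $s$ derivatives.

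4. **Dimension six.** We allow $|C_6|\le1.5\times10^{-5}$ GeV$^6$, twice the magnitude found in Ref. [1].

5. **Non-resonant terms below $s_1$.** The largest of these are suppressed by ${\rm Im}\,\epsilon/{\rm Re}\,\epsilon\simeq7\%$ or by $\Gamma_\omega/m$. We allow 10% of the natural scales $\epsilon$ and $\epsilon M_0$. Thus $|b|\le2\times10^{-4}$, and $|\Delta_{\rm low}|$ and $|{\rm Im}\,d|$ are at most $0.4\times10^{-5}$ GeV$^2$.

We treat each resulting limit $B_i$ as the half-width of a flat distribution, so that together they contribute an error $(\sum B_i^2/3)^{1/2}$. The four sum rules are evaluated in Table II.

**Table II.** Terms in Eqs. (11) and (12). From $\epsilon I[u]$ downward, entries are in units of $10^{-5}$ GeV$^2$.

| | A | B | C | D |
|---|---|---|---|---|
| $p_0$ | $-20/9$ | 1.9575 | 1.7707 | $-0.4365$ |
| $p_1$ | $13/9$ | $-1.1192$ | $-0.8903$ | 0.0845 |
| $p_2$ | $-2/9$ | 0.1617 | 0.1196 | 0 |
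| $\int\lvert u\rvert ds$ from $s_1$ to $\frac52m^2$ (GeV$^2$) | 0.118 | 0.051 | 0.025 | 0.017 |
| $\int\lvert u\rvert ds$ from $\frac52m^2$ to $s_0$ (GeV$^2$) | 0.077 | 0.045 | 0.026 | 0.010 |
| $\lvert u\rvert$ at the $\phi$ | 0.412 | 0.163 | 0.076 | 0.060 |
| $\epsilon I[u]$ | $-0.15$ | 4.71 | 1.44 | 2.77 |
| $O$ | $-2.70$ | 2.17 | 1.80 | $-0.26$ |
| Error from input | 0.24 | 0.23 | 0.16 | 0.08 |
| Limit 1, continuum | 1.4 | 0.72 | 0.39 | 0.19 |
| Limit 1, $\phi$ peak | 1.2 | 0.47 | 0.22 | 0.17 |
| Limit 2 | 2.5 | 0.63 | 0.19 | 0.37 |
| Limit 3 | 0.5 | 0.33 | 0.21 | 0.05 |
| Limit 4 | 0.9 | 0.65 | 0.48 | 0 |
| Limit 5 | 0.4 | 0.4 | 0.4 | 0.4 |
| Error from limits | 1.9 | 0.78 | 0.47 | 0.35 |

We now turn to the results. Sum rule A gives

$$
d=-\epsilon I-O-\Delta=(2.8\pm1.9)\times10^{-5}\ {\rm GeV}^2. \tag{14}
$$

With Eqs. (7) and (13), $F^3_\omega F^S_\omega=(-0.60+2.50\,i)\times10^{-4}$ GeV$^2$. The leptonic width then fixes $F^S_\omega=48(1)$ MeV. We allow $2^\circ$ for the finite-width phase of $(F^S_\omega)^2$.

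For the $\rho$, the pole term in Eq. (5) is

$$
\frac{\epsilon s_\rho}{s_\omega-s_\rho}=(2.20-10.31\,i)\times10^{-3}.
$$

At the pole, $z=0.222\,e^{-i17^\circ}$. Equation (6) then confines the remainder to

$$
r(s_\rho)=e^{-i17^\circ}(t+it'),\qquad |t|\le1.17\times10^{-3},\qquad |t'|\le0.12\times10^{-3}.
$$

The long axis of this region lies $61^\circ$ from the pole term, which halves its effect on the modulus.

The decay constants are therefore

$$
\begin{aligned}
|F^8_\rho|&=2.85\pm0.09\pm0.10\ {\rm MeV}, & \arg F^8_\rho&=-78(4)^\circ,\\
|F^3_\omega|&=5.35\pm0.19\pm0.11\ {\rm MeV}, & \arg F^3_\omega&=104(5)^\circ .
\end{aligned} \tag{15}
$$

The first error comes from the input and the second from the allowances. In Cartesian form,

$$
F^8_\rho=[0.60(22)-2.79(11)\,i]\ {\rm MeV},\qquad F^3_\omega=[-1.25(50)+5.20(21)\,i]\ {\rm MeV}. \tag{16}
$$

The imaginary part of $F^3_\omega$ is essentially independent of the OPE and of items 1–4.

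Sum rule C tests the allowances. It predicts

$$
a_W^{MI}=0.42(7)\times10^{-10}. \tag{17}
$$

At first order, strong isospin breaking lies entirely in the mixed component. Its lattice value for this window is $0.52(4)\times10^{-10}$ [11], as tabulated in Ref. [8]. The lattice QED correction, summed over all flavor components, is $-0.09(6)\times10^{-10}$, and we allow $\pm0.04\times10^{-10}$ for its mixed part. The resulting $0.52(6)\times10^{-10}$ agrees with Eq. (17) at about one standard deviation.

## V. Summary and Phenomenological Consequences

Both decay constants are mainly imaginary. Their moduli are determined to 4–5%, against 12% in Eq. (3), and the errors now cover the direct couplings and the higher states. If every limit is counted as a full standard deviation, the errors become 7% for the $\rho$ and 5% for the $\omega$.

The real parts differ markedly from Eq. (3), although our error on ${\rm Re}\,F^3_\omega$ is no smaller than the nominal one there. Smooth weights are sensitive mainly to the sum of the two residues and to one residue times $s_\omega-s_\rho$. They cannot by themselves resolve the phases, which is why a fit with real residues could satisfy the FESRs.

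The factor which extracts the isoscalar part of the $\omega$ leptonic width becomes

$$
\left|\frac{F^8_\omega}{\sqrt3\,F^{EM}_\omega}\right|^2=1.04(2),
$$

in place of $1.154(17)$ [1]. The analyses of $m_s$ and of the chiral constant $Q$ which used the larger factor should be revisited, with the interference in Eq. (9) included.

A second consequence concerns the three-pion channel. The line shape of Refs. [6,7] contains $\Pi_\pi(s)-\Pi_\pi(0)$. Read as a flavor decomposition, it sets

$$
r=0,\qquad d\simeq-\epsilon M_{-1}\simeq-4\times10^{-5}\ {\rm GeV}^2 .
$$

This lies $7\times10^{-5}$ GeV$^2$ below Eq. (14). For $r=0$, all the other limits in column A, added linearly, reach only $4.4\times10^{-5}$ GeV$^2$. Under our assumptions, a direct coupling is therefore required. Such a coupling can be absorbed in the fitted $\omega$ normalization, leaving the total cross section essentially unchanged. However, it raises the part of $a_\mu$ assigned to mixed isospin by about $2.6\times10^{-10}$ at fixed $\epsilon$.

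Finally, sum rule B gives the inclusive mixed-isospin contribution, strong and electromagnetic together:

$$
a_\mu^{MI}=2.56(30)\times10^{-10}. \tag{18}
$$

Sum rule D gives $a_\mu^{MI}-3.82\,a_W^{MI}=0.93(13)\times10^{-10}$. With the lattice window, this yields a value that hardly depends on the OPE:

$$
a_\mu^{MI}=2.92(25)\times10^{-10}. \tag{19}
$$

Counting the limits in full raises the two errors to $0.5$ and $0.3$, in units of $10^{-10}$. In the same units, the best earlier estimate known to us is $2.8(9)$ [9]. For the strong part alone, chiral perturbation theory gives $3.32(89)$ [10], lattice QCD gives $1.9(1.2)$ [11], and the sum of exclusive channels gives $1.47(1.67)$ [8].

Our errors do not include the unresolved disagreement between CMD-3 and the other two-pion experiments. CMD-3 has a cross section about 5% above KLOE's, with ${\rm Re}\,\epsilon=2.08\times10^{-3}$ and $\arg\epsilon=7.4^\circ$ [5]. That input would raise the moduli in Eq. (15) by roughly 7% and 10%, both phases by about $4^\circ$, and Eq. (18) by $0.2\times10^{-10}$. The conclusions about real residues and the direct coupling would be unchanged.

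## Appendix: The OPE and the Kernels

The Wilson coefficients are those collected in Ref. [1], divided by $\sqrt3$. We evaluate them at $s_0$, where $a=\alpha_s/\pi\simeq0.11$:

$$
\rho_0=\frac{\alpha}{192\pi^3}=1.23\times10^{-6},
$$

$$
C_2=\frac{m_d^2-m_u^2}{8\pi^2}\left(1+\frac83a+24.3\,a^2\right)=0.4(2)\times10^{-6}\ {\rm GeV}^2,
$$

$$
C_4=\frac16\,\frac{m_d-m_u}{m_d+m_u}\,f_\pi^2M_\pi^2\left(1+\frac a3+\frac{11}2a^2\right)=1.04(10)\times10^{-5}\ {\rm GeV}^4 .
$$

Here $m_u/m_d=0.465(24)$ [19], $m_d(s_0)\simeq5.1$ MeV, $f_\pi=92.2$ MeV and $M_\pi=135$ MeV. The errors also allow for the running of the coefficients and for corrections to the Gell-Mann–Oakes–Renner relation. The fit of Ref. [1] corresponds to $C_6=-7.7\times10^{-6}$ GeV$^6$.

The $a_\mu$ kernel is $\kappa=\hat K(s)/[x^2\hat K(m^2)]$, with

$$
\hat K(s)=3\int_0^1dy\,\frac{y^2(1-y)}{1-y+y^2m_\mu^2/s},\qquad N=\frac{8\alpha^2m_\mu^2\hat K(m^2)}{3m^4}.
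$$

One has $\hat K(m^2)=0.879$, $\kappa(\frac52)=0.1701$, $\kappa(4)=0.0678$ and $\int_4^\infty\kappa\,dx=0.28$.

The window kernel [20] is $\kappa_W=\sqrt x\,\Sigma(x)/\Sigma(1)$, where

$$
\Sigma(x)=\int_0^\infty dt\,W(t)\,t^4\left[1+\frac{(m_\mu t)^2}{600}\Big(120(\gamma_E+\ln m_\mu t)-169\Big)+\cdots\right]e^{-m\sqrt x\,t}.
$$

With $t$ in fm,

$$
W(t)=\frac12\left[\tanh\frac{t-0.4}{0.15}-\tanh\frac{t-1.0}{0.15}\right].
$$

The trapezoidal rule with step $0.2$ fm gives $\Sigma\propto\sum_{n=1}^8A_ne^{-0.7933\,n\sqrt x}$, with

$$
A_n=0.0001,\ 0.0125,\ 0.1156,\ 0.3570,\ 0.4562,\ 0.1197,\ 0.0159,\ 0.0018 .
$$

Hence $\kappa_W(\frac52)=0.2924$, $\kappa_W(4)=0.1229$ and $\int_4^\infty\kappa_W\,dx=0.35$. The window fraction at the $\omega$ is $m^5\Sigma(1)/[24\hat K(m^2)]=0.354$.
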